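\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=3.6cm]{geometry}
\usepackage[hidelinks]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathcal X}
\newcommand{\W}{\mathcal W}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title[Quadratic systems with one invariant curve]
{Limit cycles of quadratic systems with one invariant algebraic curve
of arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the number of limit cycles of a real planar quadratic system
that has an invariant algebraic curve of any degree $n$. If the real
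locus of the curve has no bounded component, the system has at most one
limit cycle, and that cycle is hyperbolic. In general, if $k$ of the
limit cycles around an equilibrium lie on the curve, then at most $k+2$
others surround it, counted with multiplicity. The bound is $k+1$ when
the equilibrium is off the curve. In particular, at most $n+1$ limit
cycles surround any equilibrium. The curve may be reducible or singular,
and the other equilibria may be nonreal or degenerate.
The cofactor places on one line the time averages of all periodic orbits
off the curve. We prove that averages on a common line are ordered along
it in the order in which the orbits are nested. The characteristic
exponents therefore change sign at most once. The ordering comes from two
comparisons of nested orbits, one along rays from the equilibrium and
one along lines through a singular point at infinity. We do not determine
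the optimal bound for curves with a bounded component.
\end{abstract}
\maketitle

\section{Introduction and statement of the main results}
\label{sec:introduction}

Let $P,Q\in\R[x,y]$ have degree at most two, and consider the system
\begin{equation}\label{eq:system}
 \dot x=P(x,y),\qquad \dot y=Q(x,y).
\end{equation}
Its vector field is $\X=P\partial_x+Q\partial_y$ and its divergence is
$D=P_x+Q_y$. A \emph{limit cycle} is an isolated nonconstant periodic
orbit. Its \emph{multiplicity} is the order of the corresponding zero of
the displacement map, and it is \emph{hyperbolic} if this order is one.

A nonconstant $F\in\R[x,y]$ defines an \emph{invariant algebraic curve} if
\begin{equation}\label{eq:invariance}
 \X F=KF
\end{equation}
for some polynomial $K$. This \emph{cofactor} has degree at most one.
A periodic orbit is either contained in $F=0$ or disjoint from it, and we
say accordingly that it is \emph{on} or \emph{off} the curve. We allow
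$F$ to be reducible and its real zero set to be empty. Thus a complex
invariant curve $G=0$ is covered by taking $F=G\overline G$.

How many limit cycles can system~\eqref{eq:system} have if it has an
invariant algebraic curve? The answer has been known for curves of degree
at most three. Our main results hold in every degree.

\begin{maintheorem}\label{thm:unique}
Suppose that system~\eqref{eq:system} has an invariant algebraic curve
whose real locus has no bounded connected component. Then it has at most
one limit cycle, and this cycle is hyperbolic if it exists.
\end{maintheorem}

\begin{maintheorem}\label{thm:count}
Let $F=0$ be an invariant algebraic curve of degree $n$ of
system~\eqref{eq:system}. Let $e$ be an equilibrium, and let $k$ be the
number of limit cycles that surround $e$ and lie on the curve. The limit
cycles that surround $e$ and lie off the curve have multiplicity at most
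two. Counted with multiplicity, their number is at most
\[
 k+1\quad\text{if }F(e)\ne0,\qquad\qquad
 k+2\quad\text{if }F(e)=0.
\]
In total, at most $n+1$ distinct limit cycles surround $e$.
\end{maintheorem}

Nothing is assumed about the singularities of the curve, about the other
real or complex equilibria, or about the singular points at infinity.
Theorem~\ref{thm:unique} is sharp, since a limit cycle can coexist with an
invariant parabola~\cite{Christopher}. We do not claim that
Theorem~\ref{thm:count} is sharp when the curve has a bounded component.
In particular, we do not prove the conjecture that a quadratic system has
at most one algebraic limit cycle~\cite{LlibreOpen}.

The limit cycles of a quadratic system surround at most two equilibria,
and if they surround two, one of these is surrounded by a single limit
cycle. This is a theorem of Zhang~\cite{Zhang}, whose proof was completed
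by Zegeling~\cite{Zegeling}. We use it only for the following global count.

\begin{corollary}\label{cor:total}
A quadratic system with an invariant algebraic curve of degree $n$ has
at most $n+2$ limit cycles. If none of them lies on the curve, it has at
most three, whatever the value of $n$.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:count} to one nest. The second nest, if present,
can be chosen to consist of one cycle.
\end{proof}

Earlier results treat one type of curve at a time. Uniqueness of the
limit cycle for an invariant line goes back to Cherkas, Zhilevich and
Rychkov; see Coppel~\cite{Coppel1989}. Ellipses and hyperbolas are treated
in~\cite{Ye}, parabolas by Zegeling and Kooij~\cite{ZegelingKooij}, and
cubics by Shui~\cite{Shui}; see also~\cite{ChavarrigaGarcia}. In higher
degree, Chavarriga, Giacomini and Llibre~\cite{CGL} and Gasull and
Giacomini~\cite{GasullGiacomini} exclude cycles off the curve in
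particular families. The latter paper also bounds the number of limit
cycles, in terms of the degrees, when there are \emph{two} invariant
curves. The recent preprint~\cite{OpenAI} asserts the existence of a
uniform bound for all planar polynomial systems of a given degree. To
our knowledge, no numerical bound was available for quadratic systems
with a single invariant curve of arbitrary degree.

Our starting point is the use of time averages by Cao and
Llibre~\cite{CaoLlibre}, who prove that two nested limit cycles cannot lie
on distinct irreducible invariant curves. Let $\Gamma$ be a periodic
orbit of period $T$, and let $m=T^{-1}\int_0^T\Gamma(t)\,dt$ be its time
average. Since $K$ and $D$ are affine, an orbit off the curve satisfies
\begin{equation}\label{eq:mean}
 K(m)=0,\qquad \int_0^T D(\Gamma(t))\,dt=T\,D(m).
\end{equation}
So the position of $m$ decides the stability of $\Gamma$. With two curves,
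as in~\cite{CaoLlibre}, there are two linear relations and they determine
$m$. Cofactor averages are also used to find stabilities
in~\cite[Section~5]{GasullGiacomini}.

With one curve, $m$ is only known to lie on the line $K=0$, and different
cycles may have different averages. The new step is
Proposition~\ref{prop:order}, which orders these averages along the line.
It concerns periodic orbits alone and involves no invariant curve. It
implies that the stability of the cycles off the curve changes at most
once as we move outwards. Adjacent hyperbolic cycles have opposite
stabilities, and this gives the count. An infinitesimal form of the
ordering handles the multiple cycles.

Several ingredients are classical. The coordinates of
Section~\ref{sec:coordinates} begin the usual reduction of a quadratic
system to a Li\'enard equation~\cite{Coppel1989}. The function $\rho$ in
Lemma~\ref{lem:rays} is Cherkas's variable~\cite{Cherkas}. Comparing
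speeds on vertical lines is standard in uniqueness proofs for Li\'enard
equations~\cite{Ye}. Testing a signed measure against the quadratic that
vanishes at its two sign changes is the cut argument of Karlin and
Novikoff~\cite{KarlinNovikoff}. Our contribution is to combine the two
comparisons into the inequality of Proposition~\ref{prop:key} and to
deduce the ordering from it.

\subsection*{Organization of the proof}
Section~\ref{sec:coordinates} fixes coordinates and a return map.
Section~\ref{sec:integrals} expresses the integrals of $K$ and $D$ through
this map and reduces them to three moments of one coordinate.
Section~\ref{sec:comparisons} proves the two comparisons, and
Section~\ref{sec:order} derives the ordering. The cycles around one
equilibrium are counted in Section~\ref{sec:signs}.
Section~\ref{sec:two-points} excludes the second nest in the setting of
Theorem~\ref{thm:unique}, and Section~\ref{sec:completion} concludes.

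\section{Periodic disks and adapted coordinates}
\label{sec:coordinates}

We use two known results. The first is classical~\cite{Coppel1966}, and a
proof in this form is given in~\cite[Lemma~3.1]{CaoLlibre}.

\begin{lemma}[Periodic disks]\label{lem:disk}
A periodic orbit of system~\eqref{eq:system} bounds a strictly convex
closed disk. This disk contains exactly one equilibrium, whose
eigenvalues are nonreal. A line through an interior point crosses the
orbit at two points, where the component of $\X$ normal to the line is
nonzero and has opposite signs.
\end{lemma}

\begin{theorem}[Invariant lines, \cite{Coppel1989}]\label{thm:line}
A quadratic system with a real invariant line has at most one limit
cycle, and this cycle is hyperbolic if it exists.
\end{theorem}

Until the end of Section~\ref{sec:two-points} we assume that
\eqref{eq:invariance} holds, that there is no real invariant line, and
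that the equilibrium $e$ is surrounded by at least one limit cycle. A
\emph{periodic disk} will be the closed disk bounded by a periodic orbit
around $e$.

We also use the following standard fact. A periodic orbit is not isolated
if there is a nonconstant analytic first integral on a connected
neighborhood of it. Indeed, the restriction of the integral to a
transversal is nonconstant, so it is strictly monotone on each side of
the orbit, close to it. The return map preserves this restriction and
each side, and hence is the identity.

\begin{lemma}[Adapted coordinates]\label{lem:coordinates}
After a real affine change of variables, $e$ is the origin and
\begin{equation}\label{eq:normal}
 \dot x=h(x)y+p(x),\qquad h(x)=1+\beta x,
\end{equation}
where $\deg p\le2$ and $p(0)=0$. In the polar coordinates
$(x,y)=(r\sin\theta,r\cos\theta)$ we have
$\dot\theta=A(\theta)+rB(\theta)$ with $A>0$. The open set
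\[
 \W=\{\,h(x)>0,\ A(\theta)+rB(\theta)>0\,\}
\]
is star-shaped about the origin and contains every periodic disk.
\end{lemma}
\begin{proof}
Move $e$ to the origin, and let $\X_2$ be the quadratic homogeneous part
of $\X$. The cubic form $\det(v,\X_2(v))$ has a real zero $v\ne0$. Take $v$
as the vertical direction. Then $P$ has no $y^2$ term. The coefficient of
$y$ in $P$ is nonzero, because the linear part has no real eigenvector.
Rescaling $y$ gives~\eqref{eq:normal}.

The formula $r^2\dot\theta=y\dot x-x\dot y$ gives the stated form of
$\dot\theta$. The absence of real eigenvectors means that $A$ has no zero,
and $A(0)=1$. On each ray, the two functions defining $\W$ are affine in
$r$ and positive at $r=0$. Thus $\W$ is star-shaped.

Fix a periodic disk. On a line through the origin, with signed parameter
$r$, the normal component of $\X$ is $r(A+rB)$. By Lemma~\ref{lem:disk},
$A+rB$ has the same nonzero sign at the two ends of the chord. It
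therefore has the sign of $A$ along the whole chord.

Let $[a,b]$ be the projection of the disk to the $x$-axis, so that
$a<0<b$. If $a<x<b$, then $\dot x$ takes both signs on the vertical line
through $x$, and so $h(x)\ne0$. At $x=a$ and $x=b$ the orbit has a point
where $\dot x=0$. If $h$ vanished there, so would $p$, and the vertical
line would be invariant. Hence $h>0$ on $[a,b]$.
\end{proof}

In $\W$ the orbits are the solutions of an analytic equation for
$dr/d\theta$, and $r=0$ is one of its solutions. Let $r(\theta,s)$ be the
solution with $r(0,s)=s>0$. If it remains in $\W$ for
$0\le\theta\le2\pi$, we call this arc the \emph{turn} $\gamma_s$. Since
$\W$ is open and star-shaped, the turn is defined for $s$ in an interval
$(0,s_*)$. The variational equation gives $\partial_sr>0$. The turn goes
from $(0,s)$ to $(0,\Pi(s))$, where $\Pi(s)=r(2\pi,s)$. Put
\[
 d(s)=\Pi(s)-s,\qquad I_s(f)=\int_{\gamma_s}f\,dt.
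\]
The zeros of $d$ correspond exactly to the periodic orbits around $e$.
One of these is a limit cycle, so the analytic function $d$ is not
identically zero. All its zeros are therefore isolated and of finite order.

\section{Cofactor integrals and the return map}
\label{sec:integrals}

The first lemma extends~\eqref{eq:mean} from periodic orbits to nearby
turns.

\begin{lemma}[Integrals over a turn]\label{lem:return}
Let $\gamma_{s_0}$ be a limit cycle off the curve, and write
$d(s)=c(s-s_0)^\mu+O(|s-s_0|^{\mu+1})$ with $c\ne0$. Then
\[
 I_s(K)=O(|s-s_0|^\mu).
\]
If $\mu=1$, then $I_{s_0}(D)$ is nonzero and has the sign of $c$. If
$\mu\ge2$, then
\[
 I_s(D)=\mu c(s-s_0)^{\mu-1}+O(|s-s_0|^\mu).
\]
\end{lemma}
\begin{proof}
On $x=0$ we have $\dot x=y$. Liouville's formula and the identity
$\X\log|F|=K$ give, for $s$ near $s_0$,
\[
 I_s(D)=\log\frac{\Pi(s)\Pi'(s)}{s},\qquad
 I_s(K)=\log\left|\frac{F(0,\Pi(s))}{F(0,s)}\right|.
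\]
It remains to substitute $\Pi(s)=s+d(s)$.
\end{proof}

To an affine function $L=L_0+L_1x+L_2y$ we associate the polynomial
\[
 \widehat L(x)=(L_0+L_1x)h(x)-L_2p(x).
\]
It has degree at most two, and $\widehat L(0)=L(e)$.

\begin{lemma}[Reduction to one coordinate]\label{lem:reduction}
For every affine $L$ and every $s\in(0,s_*)$, we have
$I_s(L)=I_s(\widehat L/h)$. Moreover, $\widehat K\not\equiv0$.
\end{lemma}
\begin{proof}
By~\eqref{eq:normal},
\[
 L=\frac{\widehat L(x)}{h(x)}+L_2\,\frac{\dot x}{h(x)}.
\]
The last term integrates to zero over a turn, because $x=0$ at both ends.

If $\widehat K\equiv0$, then $K=\kappa\dot x/h$ for a constant $\kappa$.
Thus $F\exp\bigl(-\kappa\int_0^xdu/h(u)\bigr)$ is an analytic first
integral on $\{h>0\}$. Since this set contains a limit cycle, the integral
is constant, and $F$ depends only on $x$. Let $x_0$ be a complex root of
$F$. Comparing orders at $x_0$ in $F'P=KF$ gives $P(x_0,y)\equiv0$. Then
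$h(x_0)=0$, so $x_0$ is real and the line $x=x_0$ is invariant. This case
has been excluded.
\end{proof}

We introduce three moments and two of their ratios:
\[
 J_j(s)=I_s(x^j/h)\quad(j=0,1,2),\qquad
 U=\frac{J_1}{J_2},\qquad V=\frac{J_0}{J_2}.
\]
They are analytic on $(0,s_*)$, and $J_2>0$. For a polynomial
$l=l_0+l_1x+l_2x^2$, put
\begin{equation}\label{eq:M}
 M_l(s)=\frac{I_s(l/h)}{J_2(s)}=l_0V(s)+l_1U(s)+l_2.
\end{equation}
Thus $M_{\widehat L}$ is a positive multiple of the average of $L$ over the
turn. When the map $L\mapsto\widehat L$ is bijective, $(U,V)$ are
projective coordinates of the time average, and the lines through $e$
become the lines on which $U$ is constant. This interpretation explains
the next two sections, but the proofs do not need it.

\section{Two comparisons between nested orbits}
\label{sec:comparisons}

The first comparison says that an outer turn gives a larger integral to
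a nonnegative convex function vanishing at $e$. The second says that it
spends less time over the range of an inner periodic orbit.

\begin{lemma}[Comparison along rays]\label{lem:rays}
Let $f=f(x)$ be convex and nonnegative on $\{h>0\}$, with $f(0)=0$. Suppose
that $f$ does not vanish identically on $\gamma_s$. Then
\[
 I_{s'}(f)>I_s(f)\quad(s<s'<s_*),\qquad
 \liminf_{s'\downarrow s}\frac{I_{s'}(f)-I_s(f)}{s'-s}>0.
\]
In particular, $J_2'>0$ on $(0,s_*)$.
\end{lemma}
\begin{proof}
Put $\rho(r,\theta)=r/(A+rB)$. On $\W\setminus\{e\}$ we have $\rho>0$ and
$\partial_r\rho=A/(A+rB)^2>0$. Along a turn,
\[
 f\,dt=\frac{f(r\sin\theta)}{r}\,\rho(r,\theta)\,d\theta.
\]
The first factor is nonnegative, and it is nondecreasing in $r$ because
$f$ is convex and $f(0)=0$. Writing $r=r(\theta,s)$ and
$\tilde r=r(\theta,s')>r$, we obtain
\[
 I_{s'}(f)-I_s(f)\ge\int_0^{2\pi}\frac{f(r\sin\theta)}{r}
 \bigl(\rho(\tilde r,\theta)-\rho(r,\theta)\bigr)\,d\theta.
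\]
The right side is positive. It vanishes at $s'=s$, where its derivative
with respect to $s'$ is positive. The last assertion follows by taking
$f=x^2/h$, for which $f''=2/h^3>0$.
\end{proof}

\begin{lemma}[Comparison along vertical lines]\label{lem:vertical}
Let $\gamma_s$ be periodic, with projection $[a,b]$ to the $x$-axis. Let
$f=f(x)$ be continuous, nonnegative and zero outside $[a,b]$. Then
$I_{s'}(f)\le I_s(f)$ for $s<s'<s_*$.
\end{lemma}
\begin{proof}
Write $\dot x=h(x)(y-y_0(x))$, where $y_0=-p/h$. Over $(a,b)$ the orbit
$\gamma_s$ consists of two graphs $y_-<y_+$, and Lemma~\ref{lem:disk} gives
$y_-<y_0<y_+$. By strict convexity, both graphs tend to $(a,y_0(a))$ and
$(b,y_0(b))$ at the two ends. The turn $\gamma_{s'}$ lies outside the
periodic disk. Its part in the strip $a<x<b$ therefore lies in the regions
\[
 R_+=\{a<x<b,\ y>y_+(x)\},\qquad R_-=\{a<x<b,\ y<y_-(x)\}.
\]
We have $\dot x>0$ in $R_+$ and $\dot x<0$ in $R_-$.

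Consider the half turn $0\le\theta\le\pi$, on which $x\ge0$. It begins in
$R_+$ and ends in $R_-$, so it leaves $R_+$ through $x=b$. It cannot return
to $R_+$, because $\dot x>0$ on the half-line $x=b$, $y>y_0(b)$. Once it
enters $R_-$, it stays there until it reaches $x=0$. Hence it covers
$(0,b)$ exactly once in $R_+$ and exactly once in $R_-$. The same argument
applies to the other half turn and the interval $(a,0)$.

At a point of $R_\pm$ with abscissa $x$, the speed $|\dot x|$ exceeds its
value at $(x,y_\pm(x))$. The result follows from $dt=|dx|/|\dot x|$.
\end{proof}

\begin{proposition}[The moment inequality]\label{prop:key}
Let $\gamma_s$ be periodic, with projection $[a,b]$ to the $x$-axis, and put
$w=1/a+1/b$. For every $s'\in(s,s_*)$,
\begin{equation}\label{eq:key}
 V(s')-V(s)<w\bigl(U(s')-U(s)\bigr).
\end{equation}
Moreover,
\begin{equation}\label{eq:key-derivative}
 V'(s)<w\,U'(s).
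\end{equation}
\end{proposition}
\begin{proof}
Let $q=(x-a)(x-b)$. The function $q/h$ is negative on $(a,b)$ and
nonnegative elsewhere in $\{h>0\}$. Applying Lemma~\ref{lem:vertical} to its
negative part gives
\[
 I_{s'}(q/h)\ge I_s(q/h),\qquad I_s(q/h)<0.
\]
Consequently
\begin{equation}\label{eq:quantitative}
 M_q(s')-M_q(s)\ge|I_s(q/h)|
 \left(\frac1{J_2(s)}-\frac1{J_2(s')}\right).
\end{equation}
Since $J_2'>0$, the right side is positive. Dividing by $s'-s$ and letting
$s'\downarrow s$ also gives $M_q'(s)>0$. Finally, by~\eqref{eq:M},
\[
 M_q=ab\,(V-wU)+1,
\]
and $ab<0$. This proves both inequalities.
\end{proof}

Inequality~\eqref{eq:key} already orders the averages on a line through
$e$, since $U$ is constant on such a line. For the other lines we must
control $w$, which depends on the orbit.

\section{Time averages on a common line}
\label{sec:order}

\begin{proposition}[Ordering of the averages]\label{prop:order}
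Let $l\not\equiv0$ be a real polynomial in $x$ of degree at most two. Let
$Z$ be a nonempty set of zeros of $d$ on which $M_l=0$. There is a
polynomial $g$, equal to $-1$ if $l(0)=0$ and to one of $\pm x$ otherwise,
with the following properties.
\begin{enumerate}
\item The polynomials $l,g,x^2$ are linearly independent.
\item If $s,s'\in Z$ and $s<s'$, then $M_g(s)<M_g(s')$.
\item If $s\in Z$ and $M_l'(s)=0$, then $M_g'(s)>0$.
\end{enumerate}
\end{proposition}
\begin{proof}
Suppose first that $l=l_1x+l_2x^2$. Then $l_1U+l_2=0$ on $Z$, which forces
$l_1\ne0$ and proves~(1). It also shows that $U$ is constant on $Z$, and that
$U'=0$ wherever $M_l'=0$. Since $M_{-1}=-V$, assertions (2) and~(3) follow
from Proposition~\ref{prop:key}.

Now let $l(0)\ne0$, and normalize $l(0)=1$. Assertion~(1) holds for both
choices of $g$. For $s\in Z$, let $[a,b]$ be the projection of $\gamma_s$.
Since $I_s(l/h)=0$, the polynomial $l$ is negative somewhere in $(a,b)$. It
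therefore has a zero in $(a,0)$ or in $(0,b)$, and
\[
 l=(1-c_1x)(1-c_2x),\qquad c_1,c_2\in\R.
\]
Call $s\in Z$ \emph{relevant} if $Z$ contains a larger element or if
$M_l'(s)=0$. Assertions (2) and~(3) concern only relevant $s$.

We claim that, for relevant $s$, the polynomial $l$ does not have zeros in
both $(a,0)$ and $(0,b)$. Suppose that it does. Then $l<0$ outside $[a,b]$.
We check that $l/h$ is concave on $\{h>0\}$. This is clear if $\beta=0$. If
$\beta\ne0$, then $l/h$ is the sum of an affine function and $l(-1/\beta)/h$.
Here $1/h$ is convex, and $l(-1/\beta)<0$ because $-1/\beta\notin[a,b]$.

Write $l/h=f_+-f_-$, with $f_\pm=\max\{\pm l/h,0\}$.
Lemma~\ref{lem:vertical} applies to $f_+$. Lemma~\ref{lem:rays} applies to
$f_-$, which is convex, vanishes at $0$ and is not identically zero on
$\gamma_s$. For $s'>s$ we get
\[
 I_{s'}(l/h)=I_{s'}(l/h)-I_s(l/h)\le-\bigl(I_{s'}(f_-)-I_s(f_-)\bigr)<0.
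\]
The second part of Lemma~\ref{lem:rays} gives $M_l'(s)<0$ as well. Thus $s$
is not relevant, and the claim is proved.

The intervals $(a,0)$ and $(0,b)$ grow with $s$. By the claim, the side that
contains a zero of $l$ is the same for all relevant $s$. Suppose that it is
the right side, and fix a relevant $s$. After relabeling, $c_1>1/b$. Since
$l$ has no zero in $(a,0)$, we also have $c_2\ge1/a$. Hence $c_1+c_2>w$. On
the other hand,
\[
 M_l=V-(c_1+c_2)U+c_1c_2.
\]
For $s'>s$ in $Z$, inequality~\eqref{eq:key} therefore becomes
\[
 (c_1+c_2-w)\bigl(U(s')-U(s)\bigr)<0.
\]
If $M_l'(s)=0$, then~\eqref{eq:key-derivative} becomes
$(c_1+c_2-w)U'(s)<0$. So $g=-x$, for which $M_g=-U$, satisfies (2) and~(3).

If the zero is on the left side, then $c_1<1/a$ and $c_2\le1/b$ after
relabeling. Now $c_1+c_2<w$, and the same computation shows that $g=x$ works.
If no element of $Z$ is relevant, either choice will do.
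\end{proof}

\section{Stability signs and the count around one equilibrium}
\label{sec:signs}

We now apply the ordering to the cofactor. Let $Z$ be the set of zeros of
$d$ that correspond to limit cycles off the curve.

To each simple zero of $d$ in $Z$ we attach the sign of $d'$. To a double
zero we attach the ordered pair $(-,+)$ if $d''>0$, and $(+,-)$ if $d''<0$.
In each case the first attached sign is opposite to the sign of $d$ just
to the left of the zero, and the last attached sign is that of $d$ just
to its right. Reading these signs in the order of increasing $s$ gives
the \emph{sign list} of $Z$.

\begin{proposition}[At most one change of stability]\label{prop:signs}
Every element of $Z$ has multiplicity at most two, and the sign list of $Z$
changes sign at most once. Suppose in addition that $K(e)=0$. If $D(e)=0$,
the list does not change sign. If $D(e)\ne0$, a change can only go from
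the sign of $D(e)$ to the opposite sign.
\end{proposition}
\begin{proof}
Assume that $Z$ is nonempty, and put $l=\widehat K$. By
Lemmas~\ref{lem:return} and~\ref{lem:reduction}, we have $l\not\equiv0$ and
$M_l=0$ on $Z$. Take $g$ from Proposition~\ref{prop:order} and write
\begin{equation}\label{eq:decomposition}
 \widehat D=\tau l+\alpha g+\sigma x^2,\qquad \tau,\alpha,\sigma\in\R.
\end{equation}
The normalized exponent $\chi(s)=I_s(D)/J_2(s)$ is then
\[
 \chi=\tau M_l+\alpha M_g+\sigma.
\]
At a simple zero in $Z$, the attached sign is the sign of $\chi$, by
Lemma~\ref{lem:return}.

Let $s_0\in Z$ have multiplicity $\mu\ge2$. By Lemma~\ref{lem:return},
$\chi$ vanishes at $s_0$ to order exactly $\mu-1$, whereas $M_l$ vanishes to
order at least $\mu$. If $\alpha=0$, evaluation at $s_0$ gives $\sigma=0$.
Then $\chi=\tau M_l$, which contradicts these orders. Hence $\alpha\ne0$.
Since $M_l'(s_0)=0$, Proposition~\ref{prop:order}(3) shows that
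\[
 \chi'(s_0)=\alpha M_g'(s_0)
\]
is nonzero and has the sign of $\alpha$. Thus $\mu=2$, and $d''(s_0)$ has
the sign of $\alpha$.

On $Z$ we have $\chi=\alpha M_g+\sigma$. If $\alpha=0$, all zeros in $Z$ are
simple and carry the sign of $\sigma$. If $\alpha>0$, then $\chi$ is strictly
increasing on $Z$, by Proposition~\ref{prop:order}(2). A double zero can
occur only where $\chi=0$, and it carries $(-,+)$. So every minus sign in the
list precedes every plus sign. If $\alpha<0$, the order is reversed.

Finally, let $K(e)=0$. Then $l(0)=0$ and $g=-1$.
Evaluating~\eqref{eq:decomposition} at $x=0$ gives $\alpha=-D(e)$, which
proves the last assertions.
\end{proof}

\begin{proposition}[The cycles around $e$]\label{prop:nest}
Let $k$ be the number of limit cycles around $e$ that lie on the curve, and
let $N$ be the number of those off the curve, counted with multiplicity.
If $F(e)\ne0$, then $2k\le n$ and $N\le k+1$. If $F(e)=0$, then $2k+2\le n$
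and $N\le k+2$.
\end{proposition}
\begin{proof}
The polynomial $F(0,y)$ is not identically zero. Otherwise invariance would
make $F$ vanish on an open set, since the flow is transverse to $x=0$ away
from the origin. Each of the $k$ cycles gives two nonzero roots of $F(0,y)$,
so $2k\le n$. If $F(e)=0$, differentiation of~\eqref{eq:invariance} shows that
$dF(e)$ is either zero or a real left eigenvector of the linear part at $e$.
The second alternative is impossible. Hence $y=0$ is a multiple root of
$F(0,y)$, and $2k+2\le n$.

The $k$ cycles on the curve divide $(0,s_*)$ into $k+1$ open intervals. In
each of them, all zeros of $d$ belong to $Z$. Since $d$ has constant sign
between consecutive zeros, the signs attached within one interval
alternate. An interval that contributes $j\ge1$ signs thus produces $j-1$
changes in the sign list. By Proposition~\ref{prop:signs}, there is at most
one change in total. It follows that $N\le k+2$.

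Suppose that $F(e)\ne0$. Evaluating~\eqref{eq:invariance} at $e$ gives
$K(e)=0$. If $D(e)=0$, the list has no change, and $N\le k+1$. Let
$D(e)\ne0$. If the innermost interval contains no zero of $d$, then only $k$
intervals contribute, and again $N\le k+1$. Otherwise, note that $e$ is a
strong focus, so $d(s)$ has the sign of $D(e)$ for small $s>0$. The first
sign of the list is then opposite to that of $D(e)$. By
Proposition~\ref{prop:signs}, no change can follow, and $N\le k+1$.
\end{proof}

\section{A cofactor vanishing at two equilibria}
\label{sec:two-points}

To pass from one nest to the whole plane we need a special case of the
two-point criterion of~\cite{CGL} and~\cite[Theorem~2.4]{ChavarrigaGarcia}.
We include a short proof, which follows~\cite[Lemma~6.1]{CaoLlibre}.

\begin{lemma}[Two zeros of the cofactor]\label{lem:two-points}
If $K$ vanishes at $e$ and at a second real equilibrium, then every limit
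cycle lies on the curve.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:reduction}, $K\not\equiv0$, so $K=0$ is a line. The
restrictions of $P$ and $Q$ to this line have degree at most two and share
two distinct roots. They are therefore linearly dependent. Hence there is a
nonconstant affine function $\eta$, with $\eta(e)=0$, such that $\X\eta$
vanishes on $K=0$. As this line is not invariant, $(K,\eta)$ are affine
coordinates, and
\[
 \X\eta=K(b_0+b_1K+b_2\eta).
\]
The linear part at $e$ is invertible, so $b_0\ne0$. We rescale $\eta$ to get
$b_0=1$. Off the curve, define
\[
 G=\frac{(1+b_2\eta)|F|^{-b_2}}{b_2}\quad\text{if }b_2\ne0,\qquad
 G=\eta-\log|F|\quad\text{if }b_2=0.
\]
In both cases $\X G=b_1K^2|F|^{-b_2}$. Suppose that some limit cycle is off
the curve. Integration along it gives $b_1=0$. If $b_2\ne0$, the line
$1+b_2\eta=0$ is then invariant. If $b_2=0$, then $F\exp(-\eta)$ is a
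nonconstant analytic first integral. Both conclusions are impossible.
\end{proof}

\section{Completion of the proofs}
\label{sec:completion}

If the system has a real invariant line, both main theorems follow from
Theorem~\ref{thm:line}. We assume that it has none.

\begin{proof}[Proof of Theorem~\ref{thm:count}]
There is nothing to prove unless a limit cycle surrounds $e$. In that case
the standing assumptions of Section~\ref{sec:coordinates} hold.
Proposition~\ref{prop:signs} bounds the multiplicities, and
Proposition~\ref{prop:nest} gives the bounds $k+1$ and $k+2$. The number of
distinct limit cycles around $e$ is at most $2k+1\le n+1$ if $F(e)\ne0$, and
at most $2k+2\le n$ if $F(e)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
Let $\Gamma$ be a limit cycle and $e$ the equilibrium that it surrounds.
Suppose that $\Gamma$ lies on the curve. The zeros of $F$ on a transversal
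are isolated, as in the proof of Proposition~\ref{prop:nest}. By invariance,
$F$ has no other zeros near $\Gamma$. Thus $\Gamma$ is a bounded component of
the real locus, contrary to the hypothesis. Hence every limit cycle is off
the curve. If $F(e)=0$, the component of the real locus through $e$ cannot
cross $\Gamma$ and is again bounded. Therefore $F(e)\ne0$ and $K(e)=0$.

Theorem~\ref{thm:count}, with $k=0$, now shows that $\Gamma$ is hyperbolic
and is the only limit cycle around $e$. A limit cycle around a different
equilibrium $e'$ would give $K(e')=0$ in the same way. By
Lemma~\ref{lem:two-points}, $\Gamma$ would then lie on the curve, a
contradiction.
\end{proof}

The degree of the curve enters the proof only through the bound on $k$.
By Theorem~\ref{thm:count}, a quadratic system with a non-algebraic limit
cycle of multiplicity at least three has no invariant algebraic curve,
real or complex. The same holds for a system with three nested limit
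cycles, if no limit cycle of that nest is algebraic. Whether a second
limit cycle can actually occur when the curve passes through the enclosed
equilibrium, or contains a cycle, is not decided here.

\begin{thebibliography}{99}

\bibitem{CaoLlibre}
C. Cao and J. Llibre,
\emph{Nested algebraic limit cycles on distinct irreducible curves in
quadratic systems}, arXiv:2611.40184 (2026).

\bibitem{ChavarrigaGarcia}
J. Chavarriga and I. A. Garc\'ia,
\emph{Existence of limit cycles for real quadratic differential systems with
an invariant cubic}, Pacific J. Math. \textbf{223} (2006), 201--218.

\bibitem{CGL}
J. Chavarriga, H. Giacomini and J. Llibre,
\emph{Uniqueness of algebraic limit cycles for quadratic systems},
J. Math. Anal. Appl. \textbf{261} (2001), 85--99.

\bibitem{Cherkas}
L. A. Cherkas,
\emph{Number of limit cycles of an autonomous second-order system},
Differ. Equ. \textbf{12} (1976), 666--668.

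\bibitem{Christopher}
C. Christopher,
\emph{Quadratic systems having a parabola as an integral curve},
Proc. Roy. Soc. Edinburgh Sect. A \textbf{112} (1989), 113--134.

\bibitem{Coppel1966}
W. A. Coppel, \emph{A survey of quadratic systems},
J. Differential Equations \textbf{2} (1966), 293--304.

\bibitem{Coppel1989}
W. A. Coppel, \emph{Some quadratic systems with at most one limit cycle},
Dynamics Reported, vol.~2, Wiley, 1989, 61--88.

\bibitem{GasullGiacomini}
A. Gasull and H. Giacomini,
\emph{Number of limit cycles for planar systems with invariant algebraic
curves}, Qual. Theory Dyn. Syst. \textbf{22} (2023); arXiv:2210.15803.

\bibitem{KarlinNovikoff}
S. Karlin and A. Novikoff, \emph{Generalized convex inequalities},
Pacific J. Math. \textbf{13} (1963), 1251--1279.

\bibitem{LlibreOpen}
J. Llibre,
\emph{Open problems on the algebraic limit cycles of planar polynomial vector
fields}, Bul. Acad. \c{S}tiin\c{t}e Repub. Mold. Mat. (2008), no.~1, 19--26.

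\bibitem{OpenAI}
OpenAI, \emph{Uniform bounds for planar polynomial limit cycles},
preprint (2026), \url{https://github.com/openai/math}.

\bibitem{Shui}
S. Shui,
\emph{A planar quadratic system with an invariant cubic curve has at most one
limit cycle} (Chinese), Acta Math. Sinica \textbf{44} (2001).

\bibitem{Ye}
Y. Ye et al., \emph{Theory of Limit Cycles},
Transl. Math. Monogr. \textbf{66}, Amer. Math. Soc., 1986.

\bibitem{Zegeling}
A. Zegeling, \emph{Nests of limit cycles in quadratic systems},
Adv. Nonlinear Anal. \textbf{13} (2024).

\bibitem{ZegelingKooij}
A. Zegeling and R. E. Kooij,
\emph{Uniqueness of limit cycles in polynomial systems with algebraic
invariants}, Bull. Austral. Math. Soc. \textbf{49} (1994), 7--20.

\bibitem{Zhang}
P. Zhang,
\emph{On the distribution and number of limit cycles for quadratic systems
with two foci}, Qual. Theory Dyn. Syst. \textbf{3} (2002), 437--463.

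\end{thebibliography}
\end{document}
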